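\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}

\title[Abelian varieties with one bad prime]{Complex multiplication and modularity of abelian varieties over $\Q$ with one bad prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Verhoek's classification of abelian varieties over $\Q$ with good reduction outside $2$, $3$ or $7$ and bounded ramification at that prime. It needs no extension groups of group schemes and no machine computation in number fields.
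\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the classification of abelian varieties over $\Q$ with a single prime $p$ of bad reduction. By the theorem of Fontaine \cite{Fo} and Abrashkin \cite{Ab}, a non-zero abelian variety over $\Q$ has at least one bad prime. Refinements of their method have given, among others, the following results:

\begin{itemize}
\item A semi-stable abelian variety with good reduction outside $p$ is zero if $p\le 7$ or $p=13$ (Brumer and Kramer \cite{BK1}, Schoof \cite{Sch2}).
\item It is isogenous to a power of $J_0(p)$ if $p=11$ (Schoof \cite{Sch2}) or $p=19$ (Campagna and Goodman \cite{CG}).
\item For $p\le 5$, the first statement remains true with tame ramification at $p$ in place of semi-stability (Schoof \cite{Sch2}).
\end{itemize}

Verhoek \cite{Ve} treated the tame case for $p=7$ and allowed some wild ramification for $p=2$ and $3$. He measures ramification by the groups $G_{\Q_p}^u$ in the upper numbering of \cite[Chapter IV]{Se}.

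\begin{definition}
Let $j\ge 0$. A representation of $G_\Q$, or a Galois extension of $\Q$, is \emph{ramified of level $j$ at $p$} if $G_{\Q_p}^u$ acts trivially on it for every $u>j$. We say the same of an abelian variety $A$ if this holds for its Tate module $T_\ell(A)$, where $\ell\ne p$.
\end{definition}

The choice of $\ell$ does not matter, since wild inertia acts through a finite group with characteristic polynomials independent of $\ell$ \cite[Expos\'e IX, 4.3]{Gr}.

Let $\chi$ be a cubic Dirichlet character modulo $7$. The twist by $\chi$ of the newform of $J_0(49)$ is a newform of level $49$ with coefficient field $\Q(\zeta_3)$, called $49B$ in \cite{Ve}. Let $B$ be the abelian surface over $\Q$ attached to it. We give a new proof of the main theorem of \cite{Ve}. Throughout, GRH stands for the generalized Riemann hypothesis.

\begin{theorem}[Verhoek]\label{main}
Let $A$ be an abelian variety over $\Q$ with good reduction outside $p$ that is ramified of level $j$ at $p$.
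\begin{itemize}
\item If $(p,j)=(2,\frac32)$ and GRH holds, then $A$ is isogenous to a power of $J_0(32)$.
\item If $(p,j)=(3,\frac12)$, then $A$ is isogenous to a power of $J_0(27)$.
\item If $(p,j)=(7,0)$ and GRH holds, then $A$ is isogenous to $J_0(49)^a\times B^b$ for some $a,b\ge0$.
\end{itemize}
\end{theorem}

The proof in \cite{Ve}, the only earlier one that we know, follows the strategy of Schoof, which is surveyed in \cite{CG}. It classifies the simple group schemes of $\ell$-power order over $\Z[\frac1p]$ with the given ramification, computes their extension groups, excludes \'etale and multiplicative subquotients, and reassembles the $\ell$-divisible group of $A$.

We replace these steps by one observation. Let $F$ be the field of complex multiplication of the elliptic curve in the theorem, and let $R$ be the $\Z_\ell$-algebra spanned by $G_F$ in $\End(T_\ell(A))$. Then Fontaine's ramification bound applies to the Galois module $R/\ell R$ itself. Hence $R/\ell R$ is a quotient of the group ring of a small finite group, which turns out to be a decomposition group at $\ell$. It follows quickly that $R$ is commutative. So $A$ has complex multiplication, and it only remains to list a few Hecke characters.

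Applying Nakayama's lemma to the algebra spanned by a Galois group is an idea of Faltings \cite[proof of Satz 5]{Fa}; what we add is the flatness of $R/\ell R$. The auxiliary primes $\ell$ and the use of discriminant bounds are as in \cite{Ve}. The fields of Proposition \ref{field23} and the $2$-group of Proposition \ref{field7} were also found there, with the help of Magma. We determine them by hand and use no result of \cite{Ve}. The group theory involved is of the kind used by Schoof \cite[Section 3]{Sch1}. For $p=7$, our arguments for ordinary reduction and for the uniqueness of a prime have counterparts in the work of Brumer and Kramer, in \cite{BK2} and \cite[Section 2]{BK3} respectively.

Section \ref{sec:ram} collects the results on ramification that we quote. Section \ref{sec:ab} studies the algebra $R$, and Section \ref{sec:mod} reduces Theorem \ref{main} to its commutativity. The last two sections prove that it is commutative.

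\section{Ramification and group schemes}\label{sec:ram}

We fix one row of the following table.
\[
\begin{array}{c|c|c|c|c|c}
p & j & \ell & F & \ff & E\\ \hline
2 & 3/2 & 3 & \Q(i) & (1+i)^3 & J_0(32)\\
3 & 1/2 & 2 & \Q(\sqrt{-3}) & (\sqrt{-3})^2 & J_0(27)\\
7 & 0 & 2 & \Q(\sqrt{-7}) & (\sqrt{-7}) & J_0(49)
\end{array}
\]
We assume GRH if $p=2$ or $7$; it enters only through Theorem \ref{odlyzko}. The field $F$ has class number $1$ and is unramified at $\ell$.

\subsection{Ramification groups and discriminants}

\begin{lemma}\label{conductor}
Let $\mathcal K$ be a finite unramified extension of the completion of $F$ at $p$. The groups $G_{\Q_p}^u$ with $u>j$ lie in $G_{\mathcal K}$. A character of $G_{\mathcal K}$ is trivial on all of them if and only if its conductor divides $\ff$.
\end{lemma}

\begin{proof}
The extension $\mathcal K/\Q_p$ is tame for odd $p$ and has its last ramification break at $1$ for $p=2$. This gives the first assertion. For $u\ge0$ we have $G_{\Q_p}^u\cap G_{\mathcal K}=G_{\mathcal K}^{h(u)}$, where the Herbrand function is
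\begin{equation}\label{herbrand}
h(u)=2u\quad(p=3,7),\qquad h(u)=\max(u,2u-1)\quad(p=2).
\end{equation}
The exponent of $\ff$ is $h(j)+1$, so the second assertion follows from local class field theory.
\end{proof}

\begin{definition}
Let $L=L_p$ be the largest Galois extension of $\Q$ that is unramified at the finite primes other than $p$ and $\ell$, ramified of level $j$ at $p$, and ramified of level $\frac1{\ell-1}$ at $\ell$. It contains $F$, and we put $\Gamma=\Gal(L/F)$.
\end{definition}

By the Kronecker--Weber theorem, the largest subfield of $L$ that is abelian over $\Q$ is
\[
k=\Q(\zeta_{12})\quad(p=2,3),\qquad k=\Q(\zeta_{28})\quad(p=7).
\]

\begin{lemma}\label{central}
Let $k\subset N\subset L$ with $N/\Q$ finite and Galois. Then $\Gal(N/k)$ centralizes every cyclic normal subgroup of $\Gal(N/\Q)$.
\end{lemma}

\begin{proof}
It is the commutator subgroup, and a cyclic group has an abelian automorphism group.
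\end{proof}

Let $N/\Q$ be a finite Galois extension with ramification groups $G^u$ at a prime above $r$. Written in the upper numbering, the formula for the different \cite[IV, Proposition 4]{Se} says that the root discriminant $\delta_N$ satisfies
\begin{equation}\label{disc}
v_r(\delta_N)=\int_{-1}^{\infty}\Bigl(1-\frac1{\#G^u}\Bigr)\,du .
\end{equation}
In particular $v_r(\delta_N)<c+1$ if $N$ is ramified of level $c$ at $r$.

\begin{theorem}[Odlyzko]\label{odlyzko}
Consider a number field of degree $n$ and root discriminant $\delta$.
\begin{enumerate}[(a)]
\item If $n\ge 96$, $216$, $1000$, then $\delta>16$, $17$, $20.8$ respectively.
\item Under GRH, if $n\ge192$, $840$, $1200$, then $\delta>22.2$, $28.2$, $29.5$ respectively.
\end{enumerate}
\end{theorem}

These are instances of the standard bounds \cite{Od,Po}. To recover the numbers, put $f(x)=(1-\frac xb)\cos\frac{\pi x}b+\frac1\pi\sin\frac{\pi x}b$ on $[0,b]$ and $f(x)=0$ for $x>b$. With $\gamma$ Euler's constant, the bounds read
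\begin{align*}
\log\delta&\ge\gamma+\log4\pi-\int_0^\infty\frac{1-f(x)}{\sinh x}\,dx-\frac4n\int_0^\infty f(x)\,dx,\\
\log\delta&\ge\gamma+\log8\pi-\int_0^\infty\frac{1-f(x)}{2\sinh(x/2)}\,dx-\frac4n\int_0^\infty f(x)\cosh(x/2)\,dx\qquad\text{(GRH)}.
\end{align*}
The first gives $\delta>19.1e^{-16.3/n}$ for $b=10$ and $\delta>21.9e^{-49/n}$ for $b=30$. The second gives $\delta>28.8e^{-49/n}$ for $b=10$ and $\delta>32.9e^{-127/n}$ for $b=13$.

By \eqref{disc}, the finite Galois subextensions of $L_2$, $L_3$ and $L_7$ have root discriminant less than $2^{5/2}3^{3/2}<29.4$, $4\cdot3^{3/2}<20.8$ and $28$ respectively. Therefore
\begin{equation}\label{degree}
[L_2:\Q]<1200,\qquad[L_3:\Q]<1000,\qquad[L_7:\Q]<840 .
\end{equation}

\subsection{Group schemes}

Let $O$ be the ring of integers of a finite unramified extension of $\Q_\ell$. By a \emph{group scheme} we mean a finite flat commutative group scheme over $O$, and by its \emph{points} the Galois module of $\Qbar_\ell$-points. A group scheme or an $\ell$-divisible group is \emph{biconnected} if both it and its Cartier dual are connected. We quote three facts.

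\begin{theorem}\label{flat}
Let $J$ be a group scheme killed by $\ell$.
\begin{enumerate}[(a)]
\item \textup{(Fontaine \cite[Th\'eor\`eme A]{Fo})} For $u>\frac1{\ell-1}$, the group $G_{\Q_\ell}^u$ acts trivially on the points of $J$.
\item \textup{(Raynaud \cite[Corollaire 3.4.4]{Ra})} Let $W$ be a simple subquotient of the points of $J$ for the action of inertia, of order $\ell^r$. Then $W$ is a line over $\F_{\ell^r}$ on which inertia acts by $\theta_r^{a_0+a_1\ell+\dots+a_{r-1}\ell^{r-1}}$. Here $\theta_r$ is a fundamental tame character onto $\F_{\ell^r}^*$, and each $a_m$ is $0$ or $1$.
\item \textup{(Tate--Oort \cite{TO})} Over an unramified extension of $O$, a group scheme of order $\ell$ is \'etale or multiplicative. Hence $r\ge2$ in \textup{(b)} if $J$ is biconnected.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lattice}
Let $X$ be the Tate module of an $\ell$-divisible group $\mathcal X$ over $O$, and let $Y\subset X$ be a Galois-stable $\Z_\ell$-submodule. Then $Y/\ell Y$ is the module of points of a group scheme killed by $\ell$, which is biconnected if $\mathcal X$ is.
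\end{lemma}

\begin{proof}
For large $n$ we have $Y\cap\ell^nX\subset\ell Y$, so $Y/\ell Y$ is a subquotient of $X/\ell^nX$. Taking schematic closures \cite[Section 2]{Ra} gives a subquotient of $\mathcal X[\ell^n]$ with these points. It is killed by $\ell$ because its generic fiber is. Subquotients of biconnected group schemes are biconnected.
\end{proof}

\section{Abelian varieties}\label{sec:ab}

From now on $A$ is as in Theorem \ref{main}. Put $T=T_\ell(A)$ and $V=T\otimes\Q_\ell$, and let
\[
R\subset\End_{\Z_\ell}(T)
\]
be the $\Z_\ell$-algebra spanned by the image of $G_F$.

We use the theorems of Faltings \cite[Section 5]{Fa} in the following form. Over any number field $N$, the rational Tate module of an abelian variety $A$ is semi-simple, its algebra of Galois endomorphisms is $\End_N(A)\otimes\Q_\ell$, and it determines $A$ up to isogeny. In particular, the algebra $R\otimes\Q_\ell$ is semi-simple.

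\begin{proposition}\label{key}
The map $G_F\to(R/\ell R)^*$ factors through $\Gamma$, so that the ring $R/\ell R$ is a quotient of $\F_\ell[\Gamma]$. Every subgroup of $G_F$ that maps onto $\Gamma$ spans $R$ over $\Z_\ell$.
\end{proposition}

\begin{proof}
Let $G_F$ act on $R$ by left multiplication. Then $R$ is a submodule of $\End(T)\simeq T^{2\dim A}$. The group $G_L$ is topologically generated by the $G_\Q$-conjugates of the following groups: the inertia groups outside $p\ell$, the $G_{\Q_p}^u$ with $u>j$, and the $G_{\Q_\ell}^u$ with $u>\frac1{\ell-1}$. Those of the first two kinds act trivially on $T$, hence on $R$. Those of the third kind act trivially on $R/\ell R$, by Lemma \ref{lattice} and Theorem \ref{flat}(a) applied at each prime of $F$ above $\ell$. So $G_L$ fixes $1\in R/\ell R$, which is the first assertion. The second follows by Nakayama's lemma.
\end{proof}

Let $\lambda$ be a prime of $F$ above $\ell$ and let $D\subset G_F$ be a decomposition group at $\lambda$. The multiplicative part and the connected part of the $\ell$-divisible group of $A$ at $\lambda$ give a $D$-stable filtration
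\[
0\subset T^{\mathrm m}\subset T^0\subset T .
\]
The module $T/T^0$ is unramified, and $T^{\mathrm m}$ is the cyclotomic twist of an unramified module. So $D$ acts on both through abelian groups. The middle piece $T^0/T^{\mathrm m}$ is the Tate module of a biconnected $\ell$-divisible group.

\begin{proposition}\label{middle}
Suppose that $L$ has only one prime above $\lambda$. Then $T^{\mathrm m}$ and $T^0$ are $R$-submodules of $T$, and the image $S$ of $R$ in $\End(T^0/T^{\mathrm m})$ has the following properties.
\begin{enumerate}[(a)]
\item The ring $S/\ell S$ is a quotient of $\F_\ell[\Gamma]$. Under left multiplication by $D$, it is the module of points of a biconnected group scheme killed by $\ell$.
\item If $S$ is commutative, then so is $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
By hypothesis $D$ maps onto $\Gamma$. So $D$ spans $R$, and $R$ preserves the filtration. Part (a) follows from Proposition \ref{key} and from Lemma \ref{lattice}, applied to $S\subset\End(T^0/T^{\mathrm m})$.

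If $S$ is commutative, then $R$ acts on each of the three graded pieces through a commutative ring. As $V$ is semi-simple, it is isomorphic to the direct sum of its graded pieces. Since $R$ acts faithfully on $V$, this proves (b).
\end{proof}

\section{Modular forms and Hecke characters}\label{sec:mod}

We fix an embedding $\Qbar\subset\Qbar_\ell$ and identify algebraic Hecke characters of $F$ with the associated $\ell$-adic characters of $G_F$. Such a character $\eta$ has \emph{type $(a,b)$} if $\eta((\alpha))=\alpha^a\bar\alpha^b$ whenever $\alpha$ is congruent to $1$ modulo its conductor.

The elliptic curve $E$ has complex multiplication by $F$. By Deuring's theory \cite[Chapter II]{Si}, there are conjugate Hecke characters $\psi$ and $\psi'$, of types $(1,0)$ and $(0,1)$, such that
\[
V_E:=T_\ell(E)\otimes\Qbar_\ell\simeq\Ind_{G_F}^{G_\Q}\psi\simeq\Ind_{G_F}^{G_\Q}\psi' .
\]
This representation is irreducible because $\psi\ne\psi'$. The conductor of $E$ is the absolute value of the discriminant of $F$ times the norm of the conductor of $\psi$. From $32=4\cdot8$, $27=3\cdot9$ and $49=7\cdot7$ we see that $\psi$ and $\psi'$ have conductor $\ff$. By Lemma \ref{conductor}, the curve $E$ itself satisfies the hypotheses of Theorem \ref{main}.

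\begin{proposition}\label{cm}
If $R$ is commutative, then the conclusion of Theorem \ref{main} holds for $A$.
\end{proposition}

\begin{proof}
The algebra $R\otimes\Q_\ell$ is a product of fields. Its commutant $\End_F(A)\otimes\Q_\ell$ in $\End(V)$ therefore contains a commutative semi-simple subalgebra of dimension $2\dim A$. The largest dimension of such a subalgebra of a semi-simple algebra is unchanged by extension of scalars. So $\End_F(A)\otimes\Q$ contains one too; that is, $A$ has complex multiplication over $F$.

By the theorem of Shimura and Taniyama \cite[Section 7]{ST}, the $G_F$-module $V\otimes\Qbar_\ell$ is then a sum of algebraic Hecke characters. Their conductors are prime to all primes of good reduction, and their values at these primes are the eigenvalues of Frobenius. Let $\eta$ be one of them. Its value at a good prime $\mathfrak q$ is an algebraic integer of absolute value $\sqrt{N\mathfrak q}$, so $\eta$ has type $(1,0)$ or $(0,1)$. Its conductor divides $\ff$ by Lemma \ref{conductor}. Hence $\eta/\psi$ or $\eta/\psi'$ is a character of the ray class group
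\[
(O_F/\ff)^*/O_F^* .
\]
This group is trivial for $p=2$ and $3$. For $p=7$ it has order $3$, and its characters are the restrictions to $G_F$ of the powers of $\chi$.

By Frobenius reciprocity, each irreducible $G_\Q$-constituent of $V\otimes\Qbar_\ell$ is thus $V_E$ or, for $p=7$, one of the two twists $V_E\otimes\chi^{\pm1}$. These twists are conjugate over $\Q_2$, so they occur equally often, and their sum is $T_2(B)\otimes\Qbar_2$. Therefore $V$ is isomorphic to the rational Tate module of $E^a$, or of $E^a\times B^b$ if $p=7$. Faltings's theorem gives the isogeny.
\end{proof}

\section{Good reduction outside $2$ or $3$}

In this section $p\in\{2,3\}$ and $k=\Q(\zeta_{12})$. The prime $\ell$ is inert in $F$. By definition we have $L_3\subset L_2$, which lets us treat the two fields together.

\subsection{The field $L$}

We first construct a subfield $M=M_p$ of $L$. Since $O_F^*\to(O_F/\ff)^*$ is bijective, the ray class field $F_n$ of $F$ modulo $\ell^n\ff$ has group $(O_F/\ell^n)^*$ over $F$. It is Galois over $\Q$. We put
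\[
M_3=F_2\quad\text{for }p=3,\qquad M_2=F_1(\sqrt[3]2)\quad\text{for }p=2 .
\]
Both ray class fields contain $k$. So $M$ is Galois over $\Q$, and
\[
\Gal(M_3/F)\simeq C_3\times C_2\times C_2,\qquad\Gal(M_2/F)\simeq C_3\rtimes C_8 .
\]
Here $C_n$ is cyclic of order $n$, and a generator of $C_8$ inverts $C_3$. The extension $M_3/k$ is abelian of degree $6$, and $M_2/k$ is the compositum of cyclic extensions of degrees $4$ and $3$. So $M/k$ is cyclic in both cases.

The ramification groups of $F_n/F$ are the images of the local unit filtrations, and \eqref{herbrand} converts them to ramification groups over $\Q$. The field $\Q(\zeta_3,\sqrt[3]2)$, of discriminant $-2^43^7$, is tamely ramified of index $3$ at $2$ and has its wild break at $\frac12$ at the prime $3$. This gives the following orders of the non-trivial groups $G^u$ of $M/\Q$. The last column comes from \eqref{disc}.
\[
\begin{array}{c|c|ccc|cc|c}
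 & & \multicolumn{3}{c|}{\text{at $2$, for $u$ in}} & \multicolumn{2}{c|}{\text{at $3$, for $u$ in}} & \\
 & [M:\Q] & (-1,0] & (0,1] & (1,\frac32] & (-1,0] & (0,\frac12] & \delta_M\\[2pt] \hline
M_3 & 24 & 12 & 4 & 1 & 12 & 3 & 2^{5/3}\,3^{5/4}\\
M_2 & 48 & 24 & 8 & 2 & 24 & 3 & 2^{25/12}\,3^{31/24}
\end{array}
\]
In particular $M\subset L$. The primes $2$ and $3$ have ramification index $\frac12[M:\Q]$ in $M$ and residue degree $2$ in $k$. Hence $M$ has exactly one prime above each of them. Moreover, $M/F$ is totally ramified at $\ell$.

\begin{proposition}\label{field23}
We have $L=M$.
\end{proposition}

\begin{proof}
We begin with abelian extensions of $k$.

\medskip\noindent
\textbf{Claim.} The field $M$ is the largest abelian extension of $k$ in $L$.

\smallskip
By Lemma \ref{conductor}, applied to the first two rows of the table in Section \ref{sec:ram}, an abelian extension of $k$ in $L_2$ has conductor dividing $3(1+i)^3$. The class number of $k$ is $1$ \cite[Theorem 11.1]{Wa}. So the ray class group for this modulus is the quotient by $O_k^*$ of
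\[
P=(O_k/(1+i)^3)^*\times(O_k/3)^*,\qquad\#P=48\cdot72 .
\]
The group $\mu_{12}$ injects into each of the two factors. Let $\zeta=e^{2\pi i/12}$ and consider the unit
\[
\varepsilon=\zeta^{-2}(1+\zeta)^4=(2+\sqrt3)^2=7+4\sqrt3 .
\]
Its image $(-1,1+\sqrt3)$ in $P$ has order $6$. The square and the cube of this image each have exactly one trivial coordinate, so neither lies in $\mu_{12}$. Hence $\varepsilon$ has order $6$ in $P/\mu_{12}$, and the unit $1+\zeta$ has order $24$ there. The ray class number is therefore at most $48\cdot72/(12\cdot24)=12=[M_2:k]$. This proves the claim for $p=2$.

For $p=3$, it follows that the largest abelian extension of $k$ in $L_3$ lies between $M_3$ and $M_2$. It is not $M_2$, which has a break at $\frac32$. As $[M_2:M_3]=2$, it is $M_3$. The claim is proved.

\medskip
Now suppose that $L\ne M$. Choose $N\subset L$ minimal among the Galois extensions of $\Q$ that strictly contain $M$. Then $W=\Gal(N/M)$ is a minimal normal subgroup of $\Gal(N/\Q)$. By \eqref{degree} it has order less than $60$. So it is solvable, and hence an elementary abelian $q$-group for some prime $q$.

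If $W$ were cyclic, it would be central in $\Gal(N/k)$ by Lemma \ref{central}. As $M/k$ is cyclic, $N/k$ would be abelian, contrary to the claim. So $W$ is not cyclic and $\#W\ge q^2$.

Let $r\in\{2,3\}$ with $r\ne q$. Since $M$ has one prime above $r$ and $W$ is abelian, all primes of $N$ above $r$ have the same inertia group in $W$. This group is normal in $\Gal(N/\Q)$. It is also tame, hence cyclic, so it is trivial by minimality. Thus $v_r(\delta_N)=v_r(\delta_M)$.

At the prime $q$ we use the bounds $v_3(\delta_N)<\frac32$ and, if $p=3$, $v_2(\delta_N)<2$. For $p=q=2$ we need slightly more. The normal $2$-subgroup $\Gal(M/\Q(\zeta_3,\sqrt[3]2))$ of $\Gal(M/\Q)$ acts trivially on the simple module $W$. So $W$ is a simple $\F_2[S_3]$-module, and $\#W=4$. The ramification groups of $N$ are then at most four times as large as those of $M$, and \eqref{disc} gives
\[
v_2(\delta_N)\le\tfrac52-\tfrac14\bigl(\tfrac52-\tfrac{25}{12}\bigr)=\tfrac{115}{48}.
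\]
Altogether we obtain:
\[
\begin{array}{c|c|c|l}
p & q & [N:\Q]\text{ is at least} & \delta_N\text{ is at most}\\ \hline
3 & 2 & 96 & 2^{2}\,3^{5/4}<15.8\\
3 & \text{odd} & 216 & 2^{5/3}\,3^{3/2}<16.5\\
2 & 2 & 192 & 2^{115/48}\,3^{31/24}<21.8\\
2 & \text{odd} & 432 & 2^{25/12}\,3^{3/2}<22.1
\end{array}
\]
The first two rows contradict Theorem \ref{odlyzko}(a), and the last two contradict Theorem \ref{odlyzko}(b).
\end{proof}

\subsection{Proof of Theorem \ref{main} for $p=2$ and $p=3$}

By Proposition \ref{field23}, the extension $L/F$ is totally ramified at $\lambda=(\ell)$. So Proposition \ref{middle} applies, and by Proposition \ref{cm} it suffices to show that $S$ is commutative.

The tame quotient of $\Gamma$ at $\lambda$ has order $\ell^2-1$. Choose $t\in\Gamma$ of that order. Then $z=\theta_2(t)$ generates $\F_{\ell^2}^*$.

\begin{lemma}\label{eigen}
Every eigenvalue of left multiplication by $t$ on $S/\ell S$ is $z$ or $z^\ell$.
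\end{lemma}

\begin{proof}
We apply Theorem \ref{flat} to a simple subquotient of $S/\ell S$, of order $\ell^r$. By simplicity, the values of its character generate the field $\F_{\ell^r}$. They have order dividing $\ell^2-1$, and $r\ge2$, so $r=2$. The characters $1$ and $\theta_2^{1+\ell}$ take values in $\F_\ell$. This leaves $\theta_2$ and $\theta_2^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p=2$]
Here $\ell=3$, and $\Gamma$ is generated by $t$ and an element $s$ of order $3$ with $tst^{-1}=s^{-1}$. The element $s-s^{-1}$ of $\F_3[\Gamma]$ anticommutes with $t$. It therefore maps the $w$-eigenspace of $t$ in $(S/3S)\otimes\F_9$ to the $(-w)$-eigenspace. Now $t$ is diagonalizable, and the set $\{z,z^3\}$ is disjoint from $\{-z,-z^3\}=\{z^5,z^7\}$. So $s-s^{-1}$ acts as zero by Lemma \ref{eigen}, and $s=1$ in $S/3S$.

Thus the ring $S/3S$ is generated by $t$. By Nakayama's lemma, the $\Z_3$-algebra $S$ is generated by one element, so it is commutative.
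\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p=3$]
Here $\ell=2$. We may replace $A$ by $A\times E$. The curve $E$ is supersingular at the inert prime $2$, so $T_2(E)$ is a direct summand of $T^0/T^{\mathrm m}$. The action on $T_2(E)$ gives $S\otimes\Q_2$ a non-zero commutative quotient.

By Lemma \ref{eigen}, the ring $S/2S$ is a quotient of
\[
\F_2[\Gamma]/(1+t+t^2)\simeq\F_4[C_2\times C_2].
\]
So $S/2S$ is commutative, and $S$ has rank at most $8$ over $\Z_2$. Since $1+2S$ is a pro-$2$ group, the image of $t$ lifts to an element $\tau\in S$ with $\tau^3=1$. The idempotent $\frac13(1+\tau+\tau^2)$ lies in $2S$, so it is zero.

Let $c$ be conjugation by $\tau$ on $S$. Then $(c-1)(1+c+c^2)=0$. The second factor is invertible because $c\equiv1\pmod2$. So $c=1$, and $\tau$ is central.

Consequently $S\otimes\Q_2$ is an algebra of dimension at most $4$ over the field $\Q_2(\zeta_3)$. It is semi-simple, being a quotient of $R\otimes\Q_2$. A non-commutative simple factor would have dimension at least $4$ and would leave no room for the commutative quotient found above. So $S$ is commutative.
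\end{proof}

\section{Good reduction outside $7$}

In this section $p=7$ and $\ell=2$. We write $\zeta=\zeta_7$ and $K=\Q(\zeta)$, so that $k=K(i)$. Both $K$ and $k$ have class number $1$ \cite[Theorem 11.1]{Wa}. The prime $2$ splits in $F$, and a prime $\lambda$ of $F$ above $2$ is inert in $K$. The group $\Gal(K/F)$ is generated by $\sigma:\zeta\mapsto\zeta^2$.

\subsection{The field $L$}

Let $U=\Z[\zeta,\frac17]^*$. By the unit theorem, $U/U^2$ has order $16$. At a prime of $K$ above $2$, the conductor of $K(\sqrt a)/K$ divides $4$ if $a$ has even valuation, and it is $8$ otherwise. Since $K$ has class number $1$, the quadratic extensions of $K$ in $L$ are exactly the fields $K(\sqrt u)$ with $u\in U\setminus U^2$. Their compositum $M$ is Galois over $\Q$ of degree $96$.

\begin{proposition}\label{field7}
The group $\Gal(L/K)$ is a $2$-group, and $L$ has only one prime above $\lambda$.
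\end{proposition}

\begin{proof}
We need two computations with units.

\medskip\noindent
\textbf{Claim 1.} The field $k$ has no non-trivial abelian extension of odd degree in $L$.

\smallskip
Such an extension is tame at $2$ and at $7$. Its Galois group is therefore a quotient of
\[
(\F_{49}^*\times\F_8^*\times\F_8^*)/O_k^* ,
\]
where the factors belong to the three primes of $k$ above $7$ and $2$. The product has order $2^4\cdot3\cdot7^2$. The unit $1+\zeta$ maps to the element $2$ of $\F_{49}^*$, which has order $3$. The units $\zeta$ and $\zeta+\zeta^{-1}$ have non-trivial images in $\F_8^*\times\F_8^*=(\Z[\zeta]/2)^*$. Complex conjugation inverts the first and fixes the second, so together they generate this group. The quotient is thus a $2$-group, as claimed.

\medskip\noindent
\textbf{Claim 2.} The map $U/U^2\to K_\lambda^*/K_\lambda^{*2}$ is injective.

\smallskip
The map commutes with $\sigma$. In $F_\lambda=\Q_2$ we have $\sqrt{-7}\equiv\pm3\pmod8$. So $-1$ and $\pm\sqrt{-7}$ are not squares in $\Q_2$, nor in its cubic extension $K_\lambda$. They generate a submodule of order $4$ with trivial action of $\sigma$, on which the map is injective.

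Next suppose that $1+\zeta=x^2$ with $x\in K_\lambda$. Then $x\equiv1+\zeta^4\pmod2$, which gives $x^2\equiv1+\zeta+2\zeta^4\pmod4$, a contradiction. Moreover, the norm of $1+\zeta$ to $F$ is $(1+\zeta)(1+\zeta^2)(1+\zeta^4)=1$. So $1+\zeta$ generates a simple $\F_2[\sigma]$-submodule of order $4$, on which the map is again injective.

These two submodules have no composition factor in common. Their sum is therefore direct, it is all of $U/U^2$, and the map is injective on it. This proves Claim 2.

\medskip
By \eqref{degree}, the group $\Gal(L/M)$ has order at most $8$. Suppose that it is not a $2$-group. Then its order is $3$, $5$, $6$ or $7$, so it has a characteristic subgroup $C$ of odd prime order and index at most $2$. By Lemma \ref{central}, $C$ is central in $\Gal(L/k)$, where its index is a power of $2$. Hence $\Gal(L/k)$ is the direct product of $C$ and a Sylow $2$-subgroup, contrary to Claim 1. So $\Gal(L/K)$ is a $2$-group.

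If a decomposition group above $\lambda$ were a proper subgroup of $\Gal(L/K)$, it would lie in a subgroup of index $2$. Then $\lambda$ would split in a quadratic extension $K(\sqrt u)$ with $u\in U$, contrary to Claim 2.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $p=7$}

\begin{proof}
By Proposition \ref{field7} we may apply Proposition \ref{middle}. The inertia group of $\lambda$ in $\Gamma$ lies in the $2$-group $\Gal(L/K)$. So every simple subquotient of $S/2S$ for the action of inertia has order $2$. By Theorem \ref{flat}(c) there is no such subquotient, and $S=0$. Hence $R$ is commutative, and Proposition \ref{cm} completes the proof.
\end{proof}

\end{document}
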